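\documentclass[pra,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\XX}{{\sf XX}}
\newcommand{\MCZ}{{\sf MCZ}}
\newcommand{\Id}{{\sf Id}}
\newcommand{\Past}{\mathcal{P}}
\newcommand{\Fut}{\mathcal{F}}
\newcommand{\Alg}{\mathcal{A}}

\begin{document}

\title{Multicontrolled Gates in Fully Occupied Qudits:\\
Linear Ququart Transpilation and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entangling cost of the $N$-qubit multicontrolled $Z$ gate in qudits with no spare levels, as in the \textbf{ququart} regime of qubit-to-qudit transpilation.
We give an exact ancilla-free decomposition with $12N-36$ M\o{}lmer--S\o{}rensen gates.
The transpiler of Drozhzhin \emph{et al.} uses exponentially many such gates, and the best published ancilla-free qubit circuit known to us has $66N-198$ {\sf CX} gates.
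We also prove that $n$ fully occupied qudits of any dimension require at least $3n-6$ arbitrary two-qudit gates, and at least $4n-11$ on a chain.
For qubits, the first bound improves the $2n$ bound of Shende and Markov.
For ququarts with one borrowed qubit, we match the second bound to within three gates.
\end{abstract}

\maketitle

\section{Introduction}

Quantum algorithms are mostly written for qubits, whereas the ions and superconducting circuits that execute them have more than two levels.
Operating these carriers as qudits is now experimentally possible~\cite{Ringbauer}, and the additional levels can serve two purposes~\cite{Review}.
They can be kept empty and used as workspace, or they can store further qubits.

The transpiler of Drozhzhin \emph{et al.}~\cite{Source} implements both options for QASM circuits, and its regimes differ mainly in the treatment of the multicontrolled gate \MCZ.
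In the \textbf{qutrit} regime, an $N$-qubit \MCZ{} takes $2N-3$ two-qudit gates~\cite{Qutrit,Ion}.
The \textbf{ququart} regime halves the number of ions but leaves no empty level, so it falls back on a qubit decomposition with $O(2^N)$ gates~\cite{Barenco}.
The linear trapped-ion decompositions of Ref.~\cite{Ion} for two qubits per ion need at least five levels, and the linear construction of Ref.~\cite{Zi} borrows an additional qudit in even dimensions.

Ancilla-free circuits of linear size do exist for qubits.
They originate in Gidney's combination of an increment with a phase gradient~\cite{Gidney}.
For even $N$, Huang and Palsberg obtained $124N-214$ {\sf CX} gates~\cite{Huang}, and Ye and Palsberg recently reached $66N-198$~\cite{Ye}.
On the other side, five two-qubit gates are necessary for $N=3$~\cite{Yu}, and the best general lower bound we know is $2N$ {\sf CX} gates~\cite{Shende}.

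In this work, we improve both sides for qudits without spare levels.
Our first result is an exact decomposition of the $N$-qubit \MCZ{} on $N/2$ ququarts with $12N-36$ native entangling gates and no ancilla of any kind.
We retain Gidney's telescoping phases but never increment the whole register.
Instead, one qubit of each ququart serves as conditionally clean workspace~\cite{Nie,Khattar} for incrementing the other, and the phases are switched off wherever this workspace fails.
A carry step then takes a single M\o{}lmer--S\o{}rensen gate of angle $2\pi/3$.

The second result is a lower bound of $3n-6$ arbitrary two-qudit gates on $n$ fully occupied qudits.
It rests on a property of the circuit's wires: each one must depend on all inputs or influence all outputs.

The third result fixes the cost on a chain up to an additive constant.
At least $4n-11$ two-qudit gates are needed, and $4n-8$ suffice for ququarts with one borrowed qubit.

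Section~\ref{model} fixes the gate set.
Section~\ref{free} presents the ancilla-free decomposition, and Section~\ref{spare} treats gates that do not fill the register.
Section~\ref{lower} derives the lower bounds, with two proofs placed in the Appendices.
Section~\ref{comparison} compares the gate counts, and Section~\ref{conclusion} concludes.

\section{Qudit Circuits}\label{model}

We use the trapped-ion gate set of Ref.~\cite{Source}.
It contains single-qudit rotations, phase gates, and the entangling gate
\begin{equation}
\XX(\theta)=\exp\left(-\mi\theta\,\sigma_x^{01}\otimes\sigma_x^{01}\right),
\end{equation}
where $\sigma_x^{01}=\ket{0}\bra{1}+\ket{1}\bra{0}$.
Every single-ququart unitary is a product of boundedly many native single-qudit gates.
The \emph{cost} of a circuit is its number of \XX{} gates.
Products of operators act from right to left, and global phases are ignored.

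A ququart stores two qubits, which we call \emph{partners}, and we label its levels $00,01,10,11$.
The gate \MCZ{} multiplies a basis state by $-1$ when all of its $N$ qubits equal~1.
Hadamard gates on one qubit turn it into the generalized Toffoli gate.

The operator $\sigma_x^{01}$ of a ququart has spectrum $\{1,-1,0,0\}$.
Hence $\exp(-\mi\theta A\otimes B)$ has cost one for any Hermitian $A$ and $B$ with this spectrum.
We need two cases.

\emph{Controlled reflection.}
By a reflection we mean a single-ququart Hermitian unitary with spectrum $\{1,1,-1,-1\}$.
For $\theta=\pi$ we obtain $\Id-2A^2\otimes B^2$, where $A^2$ and $B^2$ are arbitrary projectors of rank two.
Thus any reflection controlled by a two-dimensional subspace of another ququart has cost one.
This includes {\sf CX} and {\sf CZ} between qubits of different ququarts~\cite{Ion}.

\emph{Controlled three-cycle.}
A cyclic permutation $\gamma$ of three levels has spectrum $\{1,1,e^{\pm2\pi\mi/3}\}$.
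Therefore $\gamma=\exp(-2\pi\mi B/3)$ for some $B$ with spectrum $\{1,-1,0,0\}$.
Take $A=\sum_l\kappa(l)\ket{l}\bra{l}$ with
\begin{equation}
\kappa(01)=1,\quad \kappa(00)=-1,\quad \kappa(10)=\kappa(11)=0.
\end{equation}
For $\theta=2\pi/3$ we obtain, at cost one, the gate
\begin{equation}\label{cycle}
\sum_l\ket{l}\bra{l}\otimes\gamma^{\kappa(l)}.
\end{equation}

For a real function $h$ of the basis states, $[h]$ denotes the diagonal gate with entries $e^{\mi h(\xi)}$.
If $W$ permutes the basis states, then
\begin{equation}\label{diff}
W^\dagger[h]\,W\,[-h]=[\partial_Wh],\quad
(\partial_Wh)(\xi)=h(W\xi)-h(\xi).
\end{equation}

\section{Ancilla-Free Ququart Decomposition}\label{free}

Let $N=2n$ qubits fill $n\ge2$ ququarts.
We show the following.

\emph{For every $\varphi$, the gate that multiplies $\ket{1\dots1}$ by $e^{\mi\varphi}$ and fixes the other basis states has cost at most $12N-36$.
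All \XX{} gates act on neighboring ququarts and have angle $\pi$ or $2\pi/3$.}

Denote the bits of ququart $j$ by $(u_j,v_j)$, and put
\begin{equation}
U_j=u_1\cdots u_j,\quad V_j=v_1\cdots v_j,\quad U_0=V_0=1.
\end{equation}
We build two permutations of the basis states and then apply Equation~(\ref{diff}) twice.

The first permutation is
\begin{equation}\label{toggle}
T:\ v_j\mapsto v_j\oplus U_{j-1}\quad(j=1,\dots,n),
\end{equation}
with all $u_j$ unchanged.
We implement it by a ladder of the type introduced in Ref.~\cite{Barenco}.
Let $T_k$ perform the flips with $j\le k$ only, so that $T_k^2=\Id$.
The gate $T_2$ consists of a flip of $v_1$ and a {\sf CX} from $u_1$ to $v_2$, and has cost one.

Let $Y_k$ be the reflection that acts on $v_k$ as $Z$ if $u_k=1$ and as $X$ if $u_k=0$.
Let $L_k$ flip $v_{k+1}$ on the $-1$ eigenspace of $Y_k$.
It is a controlled reflection.
All these operators preserve the bits $u_j$, so we may treat those bits as fixed.
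A flip of $v_k$ anticommutes with $Y_k$ if $u_k=1$ and commutes with it otherwise.
Since $T_k$ flips $v_k$ exactly when $U_{k-1}=1$, we have
\begin{equation}
T_kY_kT_k=(-1)^{U_k}Y_k.
\end{equation}
If $U_k=0$, then $T_kL_kT_k=L_k$.
If $U_k=1$, then $T_kL_kT_k$ flips $v_{k+1}$ on the $+1$ eigenspace of $Y_k$.
In both cases $T_kL_kT_kL_k$ adds $U_k$ to $v_{k+1}$, which gives
\begin{equation}
T_{k+1}=L_kT_kL_k.
\end{equation}
Hence $T=T_n$ has cost $1+2(n-2)=2n-3$.

The second permutation, $S$, increments the register $v$ as far as the bits $u$ permit.
We require only that, for every $j$,
\begin{equation}\label{inc}
U_{j-1}=1\ \Rightarrow\ S:(u_j,v_j)\mapsto(u_j,\,v_j\oplus V_{j-1}).
\end{equation}
Its action on the other ququarts is arbitrary.
Consider two three-cycles of the levels $uv$:
\begin{equation}
\begin{aligned}
\gamma&:\ 11\to01\to00\to11,\\
\delta&:\ 01\to10\to11\to01.
\end{aligned}
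\end{equation}
The product $\delta\gamma$ exchanges $11\leftrightarrow10$ and $01\leftrightarrow00$, so it flips $v$.
The circuit $S$ has three steps:
\begin{itemize}
\item Apply $\gamma$ to ququart 1. For $j=2,\dots,n-1$, apply the gate~(\ref{cycle}) to ququart $j$, controlled by ququart $j-1$.
\item Flip $v_n$ if the current first bit of ququart $n-1$ is~0.
\item For $j=n-1,\dots,2$, apply the gate~(\ref{cycle}) with $\delta$ in place of $\gamma$ to ququart $j$, controlled by ququart $j-1$. Apply $\delta$ to ququart 1.
\end{itemize}
The cost is again $2n-3$.

To verify Equation~(\ref{inc}), let $l_j$ be the level of ququart $j<n$ after the first step.
The ququart remains at this level until its own $\delta$ gate.
We claim that, whenever $U_j=1$,
\begin{equation}\label{flag}
l_j=01\ \text{ if }V_j=1,\qquad l_j\in\{10,11\}\ \text{ if }V_j=0.
\end{equation}
Indeed, the input level is then $10$ or $11$.
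By induction on $j$, it receives $\gamma$ if $V_{j-1}=1$ and is left alone otherwise.
Since $\gamma$ sends $11$ to $01$ and fixes $10$, the claim follows.
Now let $U_{j-1}=1$.
By Equation~(\ref{flag}), ququart $j$ receives $\delta\gamma$, or the flip of $v_n$ when $j=n$, if $V_{j-1}=1$.
Otherwise it receives nothing.
This is Equation~(\ref{inc}).
In particular, $S$ preserves the bits $u_j$ up to and including the first zero, so it preserves every $U_j$.

We now insert the phases.
Take real numbers $\mu_j,\nu_j$ and put
\begin{equation}
t_j=\mu_j+\nu_ju_j,\qquad h=\frac12\sum_jt_jv_j.
\end{equation}
The gate $[h]$ consists of single-ququart phases.
Equation~(\ref{toggle}) gives
\begin{equation}
g:=\partial_Th=\frac12\sum_jt_jU_{j-1}(1-2v_j).
\end{equation}
A term with $U_{j-1}=0$ vanishes both before and after $S$.
Thus the uncontrolled part of the action of $S$ does not contribute.
In a term with $U_{j-1}=1$, the factor $t_j$ is unchanged, and $1-2v_j$ changes sign exactly when $V_{j-1}=1$.
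Therefore
\begin{equation}\label{family}
\partial_Sg=\sum_jU_{j-1}V_{j-1}(\mu_j+\nu_ju_j)(2v_j-1).
\end{equation}
By Equation~(\ref{diff}), the gate $[\partial_Sg]$ uses four copies of $T$ and two of $S$, counting inverses.
Its cost is $6(2n-3)$.

Two gates of the form~(\ref{family}) suffice.
Let $(x_j,y_j)$ be the qubits of ququart $j$, and let $E_j=\prod_{i\le j}x_iy_i$ with $E_0=1$.
Summing the identity $4^jE_j-4^{j-1}E_{j-1}=4^{j-1}E_{j-1}(4x_jy_j-1)$ over $j$, we find
\begin{multline}
\varphi E_n=\frac{\varphi}{4^n}
+\sum_j\theta_jE_{j-1}\,2x_j(2y_j-1)\\
+\sum_j\theta_jE_{j-1}(2x_j-1),
\end{multline}
where $\theta_j=4^{j-1-n}\varphi$.
The constant is a global phase.
The first sum is Equation~(\ref{family}) with $(u_j,v_j)=(x_j,y_j)$, $\mu_j=0$ and $\nu_j=2\theta_j$.
The second sum is Equation~(\ref{family}) with $(u_j,v_j)=(y_j,x_j)$, $\mu_j=\theta_j$ and $\nu_j=0$.
The total cost of $[\varphi E_n]$ is
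\begin{equation}
12(2n-3)=12N-36,
\end{equation}
as claimed.
The number of single-qudit gates is $O(N)$.
The small angles $\theta_j$ occur only in single-qudit phase gates, which can be applied virtually.

\section{Decompositions with a Borrowed or an Empty Qubit}\label{spare}

A transpiler also meets gates that do not fill the register.
A qubit outside the gate can then be \emph{borrowed}, that is, used in an unknown state and restored.
The first two constructions below adapt known qubit techniques to ququarts.
These are the commutator scheme of Zindorf and Bose~\cite{Zindorf} and conditionally clean ancillas~\cite{Nie,Khattar}.
We align their ladders with the ququarts so that each rung has cost one.
Throughout this section $N\ge3$.

Choose a \emph{root} ququart and a reflection $O$ on it.
Work in an eigenbasis of $O$, with eigenvalues $(-1)^s$, and in the computational basis elsewhere.
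Let $A=\{u_1,\dots,u_m\}$ be a set of qubits in distinct non-root ququarts, with partners $v_j$.
Let $M_j$ be the reflection that acts on $v_j$ as $X$ if $u_j=1$ and as $Z$ if $u_j=0$.
Controlled by a bit of another ququart, it is a Toffoli gate up to signs, as in the construction of Margolus~\cite{Song}.

Apply $M_1,\dots,M_{m-1}$ in this order, controlled by $s$ and by the current values of $v_1,\dots,v_{m-2}$, respectively.
Up to signs, this replaces $v_j$ by $w_j=v_j\oplus u_jw_{j-1}$, where $w_0=s$.
Apply the {\sf CZ} gate $(-1)^{u_mw_{m-1}}$ and undo the ladder, so that its signs cancel.
We have $u_mw_{m-1}=s\,u_1\cdots u_m\oplus f_A$, where $f_A$ depends only on non-root bits.
The result is
\begin{equation}\label{K}
K_A(O)=O^{\,u_1\cdots u_m}(-1)^{f_A},
\end{equation}
at cost $2m-1$.

Suppose first that a gate qubit $c$ has a partner $z$ outside the gate, and take their ququart as the root.
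Split the other $N-1$ gate qubits into nonempty sets $A$ and $B$, neither containing a pair of partners.
Let $O$ be $Z$ on $z$.
Let $O'$ act on $z$ as $X$ if $c=1$ and as $Z$ if $c=0$.
Fix the non-root bits in the product
\begin{equation}
K_A(O)K_B(O')K_A(O)K_B(O').
\end{equation}
The signs $(-1)^{f_A}$ and $(-1)^{f_B}$ cancel.
The root receives $(OO')^2=(-1)^c$ if all bits of $A$ and $B$ equal~1, and the identity otherwise.
This is \MCZ, at cost $4N-8$.

If no such partner exists but some ququart is idle, use that ququart as the root, with $O=Z$ and $O'=X$ on one of its qubits.
The cost is then $4N-4$.
Thus, for every qubit-to-qudit mapping, an \MCZ{} that does not fill the register costs at most $4N-4$.

Next, suppose that $z$ is an empty slot in the state $\ket0$.
Let the other gate qubits fill $m=(N-1)/2$ ququarts $(x_j,y_j)$, and put $A=\{x_1,\dots,x_m\}$.
Up to a sign, $K_A(O')$ sets $z=c\,x_1\cdots x_m$.
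For $j=2,\dots,m$, use a controlled reflection to add $y_jq_{j-1}$ to $x_j$, up to signs.
Here $q_1=y_1$, and $q_j$ for $j\ge2$ is the negation of the updated $x_j$.
If $z=1$, all $x_j$ started at 1, so $q_m=y_1\cdots y_m$.
Apply $(-1)^{zq_m}$, undo the ladder, and apply $K_A(O')^\dagger$.
This implements \MCZ{} and restores $z$, at cost $3(2m-1)=3N-6$.

Finally, we allow \emph{arbitrary} two-ququart gates, in order to test the lower bounds below.
Let $N=2n-1$ with $n\ge3$, and let the root $(c,z)$ contain the borrowed qubit.
Identify with $\mathbb C^3$ the span of the root levels other than $00$.
In each other ququart, do the same for the levels other than $11$.
Let $\Xi_j$ exchange the two copies of $\mathbb C^3$ when both the root and ququart $j$ lie in these subspaces, and act trivially otherwise.
For an ordered set $J$ of non-root ququarts, let $\Xi_J$ apply the gates $\Xi_j$ in that order.

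Split the non-root ququarts into nonempty sets $J$ and $J'$.
Let $D$ and $D'$ act on $z$ as $Z$ and $X$, respectively, if $c=1$, and trivially if $c=0$.
Define
\begin{equation}
H=\Xi_J^\dagger D\,\Xi_J,\qquad H'=\Xi_{J'}^\dagger D'\,\Xi_{J'}.
\end{equation}
These gates do not change which ququarts lie in their three-dimensional subspaces.
If the root is at $00$, both act trivially.
Otherwise, $H$ applies $D$ to the last ququart of $J$ that is not at $11$, or to the root if there is none.
The same holds for $H'$, $D'$ and $J'$.
The two involutions therefore commute unless all non-root ququarts are at $11$.
In that case $(HH')^2=(DD')^2=(-1)^c$.
Hence $(HH')^2=\MCZ$.

The two central gates of $H$ merge into one, and likewise for $H'$.
The number of two-ququart gates is thus
\begin{equation}\label{general}
2(2|J|-1)+2(2|J'|-1)=4n-8.
\end{equation}
The same count holds on a chain whose root is not an endpoint.
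Take $J$ and $J'$ to be the two sides of the root, and include a full swap in each $\Xi_j$ so that the root travels outward and back.

\section{Lower Bounds for Fully Occupied Qudits}\label{lower}

Consider $n$ qudits of any dimension $d\ge2$ and the gate
\begin{equation}\label{G}
G=\Id+(\zeta-1)\Pi,\qquad \Pi=\Pi_1\otimes\dots\otimes\Pi_n.
\end{equation}
Here $|\zeta|=1$, $\zeta\ne1$, and each $\Pi_p$ is a projector other than $0$ and $\Id$.
We assume that $r=\operatorname{rank}\Pi<d$.
An \MCZ{} that fills the register has $r=1$.
An \MCZ{} on ququarts with one borrowed qubit has $r=2$.
Circuits consist of arbitrary two-qudit unitaries on these $n$ qudits, with no measurements, and single-qudit gates are free.
We show the following.

\emph{For $n\ge4$, every circuit for $G$ has at least $3n-6$ two-qudit gates.
If the gates act only on neighbors in a chain, it has at least $4n-11$.}

The two-qudit gates cut the qudit lines into \emph{wires}.
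Wires and gates form a directed acyclic graph.
We write $w\prec w'$ if a directed path leads from $w$ to $w'$, and call distinct wires \emph{unrelated} if neither precedes the other.
Let $\Past(w)$ be the set of qudits whose input wires equal or precede $w$.
Let $\Fut(w)$ be the set of qudits whose output wires equal or follow $w$.
Such a set is \emph{full} if it contains all $n$ qudits.

For a wire $w$ on qudit $q$, let $C_w$ be the product of the gates that precede it.
Define
\begin{equation}
\Alg_w=\{C_w^\dagger\,O\,C_w:\ O\text{ acts on qudit }q\}.
\end{equation}
We may enlarge $C_w$ to any initial part of the circuit that contains no gate following $w$, since the added gates do not touch $q$.
The algebras $\Alg_w$ have three properties:
\begin{itemize}
\item[(i)] $\Alg_w$ acts trivially outside $\Past(w)$, and $G\Alg_wG^\dagger$ acts trivially outside $\Fut(w)$.
For the second statement, enlarge $C_w$ to all gates that do not follow $w$.
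\item[(ii)] If $w$ and $w'$ are unrelated, then $\Alg_w$ and $\Alg_{w'}$ commute.
To see this, enlarge both products to the union of the two pasts.
\item[(iii)] $\Alg_w$ is a copy of the full $d\times d$ matrix algebra that contains the identity.
Hence each invariant subspace has dimension divisible by $d$.
\end{itemize}

The central step is the implication
\begin{equation}\label{key}
p\notin\Fut(w')\ \Rightarrow\ p\in\Past(w),
\end{equation}
which holds \emph{whenever $w$ equals $w'$ or is unrelated to it.}

To prove it, note that the range of $\Pi$ has dimension $r<d$.
By (iii), it is not invariant under $G\Alg_{w'}G^\dagger$.
Choose a Hermitian $O'$ in this algebra with $(\Id-\Pi)O'\Pi\ne0$.
By (i), $O'=\Id_p\otimes O_0$.
Write $\Pi=\Pi_p\otimes\Pi_0$.
Then $(\Id-\Pi)O'\Pi=\Pi_p\otimes(\Id-\Pi_0)O_0\Pi_0$.
The element $O=G^\dagger O'G$ of $\Alg_{w'}$ is therefore
\begin{equation}\label{Delta}
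\begin{gathered}
O=\Id_p\otimes O_0+\Pi_p\otimes\Delta,\\
\Delta=(\zeta-1)(\Id-\Pi_0)O_0\Pi_0+\text{h.c.}\ne0.
\end{gathered}
\end{equation}
The operator $\Delta$ is off-diagonal with respect to $\Pi_0$.
Its positive eigenvalues are the nonzero singular values of a block of rank at most $r$.
The corresponding eigenvectors span a subspace of dimension between 1 and $r$.

Since $\Id_p$ and $\Pi_p$ are linearly independent, $O$ acts nontrivially on $p$.
Hence $p\in\Past(w')$, which settles the case $w=w'$.
Now let $w$ be unrelated to $w'$, and suppose $p\notin\Past(w)$.
Then $\Alg_w$ acts on the qudits other than $p$ and commutes with $O$.
By the same linear independence, it commutes with $\Delta$.
It thus has an invariant subspace of dimension between 1 and $r<d$, contrary to (iii).
This proves Equation~(\ref{key}).

It follows that, for every wire $w$,
\begin{equation}\label{dichotomy}
\Past(w)\text{ is full}\quad\text{or}\quad\Fut(w)\text{ is full}.
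\end{equation}
Indeed, suppose $p\notin\Fut(w)$ and $q\notin\Past(w)$.
Equation~(\ref{key}) gives $p\in\Past(w)$, so $q\ne p$.
The input wire of $q$ is unrelated to $w$, and its past is $\{q\}$.
This contradicts Equation~(\ref{key}).
In particular, all input wires have full future and all output wires have full past.

To count gates we use the gossip theorem~\cite{Baker}.
Let each of $n\ge4$ parties hold one secret, and let the two parties in a call exchange everything they know.
The theorem states that at least $2n-4$ calls are needed before everyone knows every secret.

Read the circuit backward as a sequence of calls, so that $\Fut(w)$ is the knowledge held at wire $w$.
At the inputs, everyone knows everything.
This remains true if we delete all calls between two parties who both already know everything.
Hence at least $2n-4$ gates have an output wire whose future is not full.

Now read the circuit forward, and take the first gate whose output wires have full past.
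Together with the earlier gates it connects all $n$ qudits, so there are at least $n-2$ earlier gates.
Their output wires do not have full past, so by Equation~(\ref{dichotomy}) they have full future.
These gates are therefore distinct from those counted above, and the total is at least
\begin{equation}
(n-2)+(2n-4)=3n-6.
\end{equation}

Appendix~\ref{app:chain} derives the bound $4n-11$ for a chain from Equations~(\ref{key}) and~(\ref{dichotomy}).
Appendix~\ref{app:approx} shows that, for an \MCZ{} filling a register of even dimension, both bounds also hold for any error below $1/4$ in operator norm.

\section{Comparison of Decomposition Approaches}\label{comparison}

Table~\ref{tab} collects the results.
Every entry for this work is derived above or in the Appendices, and none comes from a numerical experiment.

\begin{table*}
\begin{tabular}{|l|l|l|l|}
\hline
Setting & Gates counted & Earlier work & This work\\
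\hline
Ququarts, no ancilla & \XX & $O(2^N)$~\cite{Source};\ at most $66N-198$~\cite{Ye} & at most $12N-36$\\
Ququarts, borrowed partner qubit & \XX & at most about $12N$~\cite{Zindorf} & at most $4N-8$\\
Ququarts, one empty slot & \XX & at most about $6N$~\cite{Khattar} & at most $3N-6$\\
\hline
Qubits, no ancilla & two-qubit & at least $2N$ ({\sf CX} only)~\cite{Shende} & at least $3N-6$\\
Qubit chain, no ancilla & two-qubit & at least $2N$ ({\sf CX} only)~\cite{Shende} & at least $4N-11$\\
Ququarts, $N=2n-1$, one borrowed qubit & two-qudit & -- & from $3n-6$ to $4n-8$\\
The same on a chain, interior root & two-qudit & -- & from $4n-11$ to $4n-8$\\
\hline
\end{tabular}
\caption{Entangling gate counts for the $N$-qubit \MCZ{} on $n$ carriers.
The upper bounds quoted from Refs.~\cite{Ye,Zindorf,Khattar} are {\sf CX} counts of qubit circuits.
They bound the \XX{} cost, since a {\sf CX} between ququarts has cost one.}
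\label{tab}
\end{table*}

Firstly, the \textbf{ququart} regime now has linear cost for every mapping.
A ported qubit circuit saves those {\sf CX} gates that fall inside a ququart, so the earlier upper bounds in Table~\ref{tab} overstate its cost.
The circuit of Ref.~\cite{Ye}, however, would need more than $81\%$ of its {\sf CX} gates to become local in order to match our leading coefficient.
In the second and third rows, the gain comes precisely from making gates local.

Secondly, small gates need separate treatment.
For $N=4$ without ancillas, the six-gate circuit of Ref.~\cite{Ion} is shorter than ours.
With an empty slot, our Toffoli gate has cost three.
So does a Fredkin gate whose targets are partners and whose control shares a ququart with that slot.
This lowers the ququart counts of the two swap tests in Ref.~\cite{Source} from 4 and 8 to 3 and 6.

Thirdly, the lower bounds show what spare levels provide.
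With enough of them, $2n-3$ gates suffice on $n$ carriers, even on a chain~\cite{Ion}.
Without them, this count is impossible for every $n\ge4$, whichever two-qudit gates the hardware offers.
For qubits, $3N-6$ exceeds the bound of Ref.~\cite{Shende} from $N=7$ onward, and it does not assume a particular entangling gate.

\section{Conclusions}\label{conclusion}

We have replaced the exponential \MCZ{} decomposition of the \textbf{ququart} regime by an exact ancilla-free circuit with $12N-36$ native entangling gates.
Gates that do not fill the register need at most $4N-4$.
We have also shown that $n$ fully occupied qudits need $3n-6$ two-qudit gates in general and $4n-11$ on a chain.
For a ququart chain with one borrowed qubit in its interior, this determines the optimum to within three gates.

Two gaps remain.
With all-to-all connectivity and one borrowed qubit, the leading coefficient for arbitrary two-ququart gates is only located between 3 and 4.
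Moreover, our lower bounds do not use the form of the \XX{} gate.
The ancilla-free \XX{} cost thus lies between $3N/2-6$ and $12N-36$, and we do not claim that the coefficient 12 is optimal.

\begin{thebibliography}{99}
\bibitem{Ringbauer} M.~Ringbauer \emph{et al.}, A universal qudit quantum processor with trapped ions, Nat. Phys. \textbf{18}, 1053 (2022).
\bibitem{Review} E.~O. Kiktenko, A.~S. Nikolaeva, and A.~K. Fedorov, Qudits for decomposing multiqubit gates and realizing quantum algorithms, arXiv:2311.12003.
\bibitem{Source} D.~A. Drozhzhin, A.~S. Nikolaeva, E.~O. Kiktenko, and A.~K. Fedorov, Transpiling quantum assembly language circuits to a qudit form, arXiv:2409.18963.
\bibitem{Qutrit} A.~S. Nikolaeva, E.~O. Kiktenko, and A.~K. Fedorov, Decomposing the generalized Toffoli gate with qutrits, Phys. Rev. A \textbf{105}, 032621 (2022).
\bibitem{Ion} A.~S. Nikolaeva, E.~O. Kiktenko, and A.~K. Fedorov, Universal quantum computing with qubits embedded in trapped-ion qudits, Phys. Rev. A \textbf{109}, 022615 (2024).
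\bibitem{Barenco} A.~Barenco \emph{et al.}, Elementary gates for quantum computation, Phys. Rev. A \textbf{52}, 3457 (1995).
\bibitem{Zi} W.~Zi, Q.~Li, and X.~Sun, Optimal synthesis of multi-controlled qudit gates, arXiv:2303.12979.
\bibitem{Gidney} C.~Gidney, Using quantum gates instead of ancilla bits, Algorithmic Assertions (blog, 2015).
\bibitem{Huang} K.~Huang and J.~Palsberg, Compiling conditional quantum gates without using helper qubits, Proc. ACM Program. Lang. \textbf{8}, PLDI (2024). The count is quoted from Ref.~\cite{Ye}.
\bibitem{Ye} J.~Z. Ye and J.~Palsberg, Line connectivity is all you need to compile quantum conditionals, arXiv:2612.11763.
\bibitem{Yu} N.~Yu, R.~Duan, and M.~Ying, Five two-qubit gates are necessary for implementing Toffoli gate, arXiv:1301.3372.
\bibitem{Shende} V.~V. Shende and I.~L. Markov, On the CNOT-cost of TOFFOLI gates, arXiv:0803.2316.
\bibitem{Nie} J.~Nie, W.~Zi, and X.~Sun, Quantum circuit for multi-qubit Toffoli gate with optimal resource, arXiv:2402.05053.
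\bibitem{Khattar} T.~Khattar and C.~Gidney, Rise of conditionally clean ancillae for efficient quantum circuit constructions, arXiv:2407.17966.
\bibitem{Zindorf} B.~Zindorf and S.~Bose, Efficient implementation of multi-controlled quantum gates, arXiv:2404.02279.
\bibitem{Song} G.~Song and A.~Klappenecker, The simplified Toffoli gate implementation by Margolus is optimal, arXiv:quant-ph/0312225.
\bibitem{Baker} B.~Baker and R.~Shostak, Gossips and telephones, Discrete Math. \textbf{2}, 191 (1972).
\end{thebibliography}

\appendix

\section{Lower Bound for a Chain}\label{app:chain}

Link $e\in\{1,\dots,n-1\}$ joins qudits $e$ and $e+1$, and the gates on a link are totally ordered.
For a gate, let $\Past$ be the past of its output wires and $\Fut$ the future of its input wires.
On link $e$, define four gates:
\begin{itemize}
\item $\alpha_e$ is the first with $1\in\Past$, and $\beta_e$ is the first with $n\in\Past$;
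\item $\alpha'_e$ is the last with $1\in\Fut$, and $\beta'_e$ is the last with $n\in\Fut$.
\end{itemize}
They exist because paths lead from input 1 to output $n$ and from input $n$ to output 1.
A path must use a gate on each link that it crosses.
Therefore, for $e<f$,
\begin{equation}\label{mono}
\alpha_e\prec\alpha_f,\quad \beta_f\prec\beta_e,\quad
\alpha'_f\prec\alpha'_e,\quad \beta'_e\prec\beta'_f.
\end{equation}

The right input wire of $\alpha_e$ does not have qudit 1 in its past, so by Equation~(\ref{dichotomy}) its future is full.
The same conclusion holds for the left input wire of $\beta_e$, whose past misses qudit $n$.
Consequently,
\begin{equation}\label{order}
\alpha_e,\beta_e\ \preceq\ \alpha'_e,\beta'_e.
\end{equation}
We show that these four gates coincide only rarely.

Consider the four equalities
\begin{equation}\label{four}
\alpha_e=\beta_e,\quad \alpha'_e=\beta'_e,\quad
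\alpha_e=\alpha'_e,\quad \beta_e=\beta'_e.
\end{equation}
By Equation~(\ref{mono}), one side of each moves later as $e$ grows and the other moves earlier.
Each equality thus holds on at most one link.

Suppose that exactly $k\ge1$ of them hold on link $e$.
Then the link has at least $4-k$ gates.
The only nontrivial case is $k=1$ with exactly two distinct gates among the four.
If three of the four gates coincide, then $k\ge2$.
If they form two pairs, then either $k\ge2$, or $\alpha_e=\beta'_e$ and $\beta_e=\alpha'_e$.
In the latter case Equation~(\ref{order}) makes all four equal.
So that case does not occur, and the links with $k\ge1$ together fall short of four gates each by at most four.

On a link where none of the equalities~(\ref{four}) holds, Equation~(\ref{order}) gives at least three gates.
If the link has exactly three, they follow one of two patterns:
\begin{equation}
\begin{aligned}
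\text{I}&:\ \alpha_e\prec\beta_e=\alpha'_e\prec\beta'_e,\\
\text{II}&:\ \beta_e\prec\alpha_e=\beta'_e\prec\alpha'_e.
\end{aligned}
\end{equation}
A link $e$ of type I and a link $f$ of type II cannot coexist.
If $f<e$, then $\alpha_f\prec\alpha_e\prec\beta_e\prec\beta_f$.
If $e<f$, then $\alpha'_f\prec\alpha'_e\prec\beta'_e\prec\beta'_f$.
Both contradict pattern II on link $f$.
Reflecting the chain if necessary, we assume that only type I occurs.

Suppose there are four such links, $e_1<e_2<e_3<e_4$.
Let $w$ be the left input wire of $\beta_{e_1}$, and let $w'$ be the right output wire of $\beta_{e_4}=\alpha'_{e_4}$.
The future of $w$ is full, whereas $1\notin\Fut(w')$, so $w'\not\preceq w$.
Also $w\not\prec w'$, because $\beta_{e_4}\prec\beta_{e_1}$.
The two wires are unrelated.

A path to $w$ from an input to the right of link $e_2$ would use a gate on $e_2$, and then a gate on $e_1$ earlier than $\beta_{e_1}$.
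The only such gate is $\alpha_{e_1}$.
But $\alpha_{e_1}$ precedes $\alpha_{e_2}$, which is the first gate on $e_2$.
Hence $\Past(w)\subseteq\{1,\dots,e_2\}$.

Similarly, a path from $w'$ to an output to the left of link $e_3$ would use $\beta'_{e_4}$ and then a gate on $e_3$.
But $\beta'_{e_4}$ follows $\beta'_{e_3}$, which is the last gate on $e_3$.
Hence $\Fut(w')\subseteq\{e_3+1,\dots,n\}$.

Qudit $e_3$ lies in neither set, contrary to Equation~(\ref{key}).
There are thus at most three links of type I, and the circuit has at least $4(n-1)-4-3=4n-11$ gates.

\section{Approximate Circuits}\label{app:approx}

Let $d$ be even, $\zeta=-1$ and $\Pi=\ket{\psi}\bra{\psi}$, where $\ket\psi=\ket{\psi_p}\ket{\psi_0}$ is a product state.
Let a circuit $C$ satisfy $\|C-G\|\le\varepsilon<1/4$ for some choice of global phase.
Properties (i)--(iii) hold with $C$ in place of $G$.
It suffices to prove Equation~(\ref{key}), since the rest of both arguments is combinatorial.

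Let $p\notin\Fut(w')$.
On the matrix algebra $C\Alg_{w'}C^\dagger$, the state $\ket\psi$ is described by a $d\times d$ density matrix.
Exchanging its eigenvectors in pairs gives a Hermitian unitary $O'=\Id_p\otimes O_0$ in this algebra with $\bra{\psi}O'\ket{\psi}=0$.
The operator $\Delta$ of Equation~(\ref{Delta}) then has one eigenvalue equal to 2, and all others are at most 0.

Put $O=C^\dagger O'C$, so that $\|O-G^\dagger O'G\|\le2\varepsilon$.
Take a state $\ket{\chi}$ of qudit $p$ orthogonal to $\ket{\psi_p}$, and define
\begin{equation}
\widetilde\Delta=\bra{\psi_p}O\ket{\psi_p}-\bra{\chi}O\ket{\chi}.
\end{equation}
Then $\|\widetilde\Delta-\Delta\|\le4\varepsilon$.

Suppose that $p\notin\Past(w)$.
If $w=w'$, then $\widetilde\Delta=0$.
If $w$ is unrelated to $w'$, then $\widetilde\Delta$ commutes with $\Alg_w$.
In both cases its two largest eigenvalues are equal.
Weyl's inequalities give $2-4\varepsilon\le4\varepsilon$, which contradicts $\varepsilon<1/4$.

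\end{document}
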